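# THE OPTIMAL POSTSELECTION RATE OF ANOMALOUS WEAK VALUES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how rare a postselection must be if it is to move a Gaussian pointer outside the spectrum of the measured observable. For spectrum in $[-1,1]$ and any pointer width $\sigma$, a postselected mean $\mu>1$ requires a rate of at most $\exp[-J(\mu)/\sigma^2]$, in every dimension. The function $J$ is given in closed form by complete elliptic integrals. The exponent is optimal, uniformly, as soon as $\mu-1$ is large compared to $\sigma$. It is attained by states whose single outcomes already follow the Gaussian law centered at the weak value, so the weak measurement limit is not needed for that law. For an observable bounded on one side, an excess $d$ requires a rate of at most $\exp(-\pi^2d^2/8\sigma^2)$, with the best possible constant. We also obtain the optimal decay of the rate in time-continuous measurement.

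## I. Introduction

An observable $\hat A$ measured between the preparation of $|i\rangle$ and the postselection of $|f\rangle$ has the weak value (Aharonov, Albert and Vaidman, 1988)

$$A_{\rm w}=\frac{\langle f|\hat A|i\rangle}{\langle f|i\rangle}.\tag{1}$$

Diósi (2005) expressed its statistical meaning as a limit law. Let $G_\sigma$ be the centered Gaussian density of standard deviation $\sigma$. Let the measurement error $\sigma$ and the number $N$ of accepted outcomes tend to infinity at fixed $\Delta^2=\sigma^2/N$. The distribution of their average $\bar a$ then tends to

$$G_\Delta(\bar a-{\rm Re}\,A_{\rm w}).\tag{2}$$

His example with eigenvalues $\pm1$ centers this Gaussian at any $w>1$ and keeps a fraction $1/w^2$ of the trials. The fraction kept is called the rate of postselection.

In this limit the anomaly $w-1$ is invisible in a single outcome. Finite $\sigma$ is well understood for two-level systems, where the anomaly saturates at the order of $\sigma$ (Koike and Tanaka, 2011; Zhu et al., 2011; McGowan et al., 2026). With more levels the attainable shift grows without bound (Pang et al., 2014). Anomalies exceeding $\sigma$ have been constructed (Aharonov et al., 1990; Berry and Shukla, 2012) and observed (Rebufello et al., 2021). The known constructions have exponentially small rates. To our knowledge, the best possible exponent has not been found.

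We find this exponent, and we show that the law [2] can be realized at that exponent with $N=1$. The classical case comes first, because it supplies the elementary bound to be improved. The quantum results and their proofs follow, and then their consequences for the anomaly and for time-continuous measurement.

## II. Classical postselection

Let a function $A(X)$ with values in $[-1,1]$ be measured with Gaussian error $\sigma$. A postselection that depends on $X$ only reweights the state. The accepted outcomes $a$ still follow a mixture of Gaussians centered in $[-1,1]$. Whatever the rate, their expectation satisfies

$${\rm E}[e^{\theta a}]\le\exp\left(|\theta|+\tfrac12\sigma^2\theta^2\right),\qquad\theta\in\mathbb R.\tag{3}$$

An anomalous mean $\mu>1$ can arise only if the selection has access to the measurement error. Suppose it does, and let $r$ be its rate. The accepted events are part of the full ensemble, so Jensen's inequality gives $re^{\theta\mu}\le\exp(\theta+\sigma^2\theta^2/2)$ for $\theta>0$. The best $\theta$ yields

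$$r\le\exp\left[-\frac{(\mu-1)^2}{2\sigma^2}\right].\tag{4}$$

This exponent is reached for $\mu-1\gg\sigma$ by taking $A\equiv1$ and discarding the outcomes below $\mu$.

The derivation of eqn [4] applies to quantum postselection as well. We shall see that the true quantum exponent is larger by a factor of at least $\pi^2/4$, and that the factor grows like $\ln\mu$.

## III. Quantum postselection

We treat sequences of measurements from the start. Let $\hat A_1,\dots,\hat A_n$ be observables with spectra in $[-1,1]$, on a Hilbert space of any dimension. They need not commute. They are measured in turn on a state $\hat\rho$, each with Gaussian error $\sigma$, and a postselection $0\le\hat\Pi\le\hat I$ follows. Put

$$\Psi(a_1,\dots,a_n)=\hat\Pi^{1/2}\,G_\sigma^{1/2}(a_n-\hat A_n)\cdots G_\sigma^{1/2}(a_1-\hat A_1)\,\hat\rho^{1/2}.\tag{5}$$

With the Hilbert–Schmidt norm, the rate is $r=\int\|\Psi\|^2\,{\rm d}^na$, and the accepted outcomes have the density $\|\Psi\|^2/r$. We write ${\rm E}$ for their expectation, $\bar a$ for their average, and $\Delta^2=\sigma^2/n$. For a single measurement, $\bar a=a$ and $\Delta=\sigma$.

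Let $\mathsf K,\mathsf E$ be the complete elliptic integrals of modulus $\kappa\in(0,1)$, and $\mathsf K',\mathsf E'$ those of modulus $\kappa'=\sqrt{1-\kappa^2}$. We define $J(m)$ for $m>1$ parametrically:

$$m=\frac{\kappa\mathsf K}{\mathsf K-\mathsf E},\qquad J=\frac\pi4\left(m^2\frac{\mathsf K'}{\mathsf K}-\frac{\mathsf E'}{\mathsf K-\mathsf E}\right).\tag{6}$$

We show below that $J$ is strictly increasing and convex, and that

$$J(m)\sim\frac{\pi^2}{8}(m-1)^2\quad(m\to1),\qquad J(m)\sim\frac12m^2\ln m\quad(m\to\infty).\tag{7}$$

**Theorem 1.** *For all $n$ and $\sigma$, the condition $r\ge\exp[-J(m)/\Delta^2]$ implies*

$${\rm E}[e^{\theta\bar a}]\le\exp\left(m|\theta|+\tfrac12\Delta^2\theta^2\right),\qquad\theta\in\mathbb R.\tag{8}$$

*In particular, if $\mu=|{\rm E}[\bar a]|>1$, then*

$$r\le\exp[-J(\mu)/\Delta^2].\tag{9}$$

Eqn [8] is the classical eqn [3] with the range $[-1,1]$ widened to $[-m,m]$. It has no prefactor and involves no limit. By Chernoff's inequality, an accepted average exceeds $m+s$, $s>0$, with probability at most $e^{-s^2/2\Delta^2}$.

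**Theorem 2.** *For every $\varepsilon\in(0,1)$ there are $R_0,c>0$ with the following property. Whenever $w>1$ and $R=(w-1)/\sigma\ge R_0$, there are an observable with spectrum in $[-1,1]$ and pure states with $A_{\rm w}=w$ such that a single measurement has the rate*

$$r\ge\exp[-(1+\varepsilon)J(w)/\sigma^2],\tag{10}$$

*and the density $p$ of its accepted outcomes satisfies*

$$\int|p(a)-G_\sigma(a-w)|\,{\rm d}a\le e^{-cR^2},\qquad|{\rm E}[a]-w|\le\sigma e^{-cR^2}.\tag{11}$$

For these states the average of $N$ independent accepted outcomes obeys the law [2] with $L^1$ error at most $Ne^{-cR^2}$. The theorem covers both weak measurements of very large weak values and arbitrarily precise measurements of a fixed one.

### A. The extremal function

We first verify the properties of $J$. The standard derivatives of the elliptic integrals, together with Legendre's relation, give

$$\frac{{\rm d}m}{{\rm d}\kappa}=-\frac{\mathsf E\,(\mathsf E-\kappa'^2\mathsf K)}{\kappa'^2(\mathsf K-\mathsf E)^2}<0,$$

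$$\frac{\rm d}{{\rm d}\kappa}\frac{\mathsf K'}{\mathsf K}=-\frac{\pi}{2\kappa\kappa'^2\mathsf K^2},\qquad\frac{\rm d}{{\rm d}\kappa}\frac{\mathsf E'}{\mathsf K-\mathsf E}=-\frac{\pi\kappa}{2\kappa'^2(\mathsf K-\mathsf E)^2}.$$

The contributions of the last two derivatives to ${\rm d}J/{\rm d}\kappa$ cancel, so

$$\frac{{\rm d}J}{{\rm d}m}=\frac\pi2\,m\,\frac{\mathsf K'}{\mathsf K}.\tag{12}$$

This is positive and increases with $m$. As $\kappa\to1$ we have $m-1\sim1/\mathsf K$, $\mathsf K'\to\pi/2$ and $J\to0$. As $\kappa\to0$ we have $m\sim2/\kappa$ and $\mathsf K'\sim\ln(4/\kappa)$. Integration of eqn [12] proves eqn [7].

Both theorems rest on one subharmonic function of $z=t+iy$, which we now construct for a fixed $m$. Put

$$\beta=\frac{\pi}{2(\mathsf K-\mathsf E)},\qquad\alpha=\kappa\beta=\frac{\pi m}{2\mathsf K}\le m.$$

Let $P(z)=\sqrt{\alpha^2-z^2}$ and $Q(z)=\sqrt{\beta^2-z^2}$ be principal roots. Introduce the average

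$${\rm M}[h]=\frac2\pi\int_0^\alpha\frac{h(s)\,{\rm d}s}{P(s)}.$$

Then ${\rm M}[1]=1$, ${\rm M}[1/Q(s)]=2\mathsf K/\pi\beta$ and ${\rm M}[s^2/Q(s)]=1$. For $y>0$ define

$$F(z)=P(z)Q(z)\,{\rm M}\!\left[\frac{s^2}{Q(s)(s^2-z^2)}\right].\tag{13}$$

The identities $s^2-z^2=Q(z)^2-Q(s)^2$ and ${\rm M}[(s^2-z^2)^{-1}]=i/(zP(z))$ give a second form,

$$F(z)=iz+P(z)\,{\rm M}\!\left[1+\frac{s^2}{Q(s)\,(Q(s)+Q(z))}\right].\tag{14}$$

By eqn [14], $F$ is continuous up to the real axis and $F(0)=\alpha\beta\,{\rm M}[1/Q(s)]=m$. By eqn [13], $F=1+O(|z|^{-2})$ at infinity. We also have $F(-\bar z)=\overline{F(z)}$. The boundary values for $t\ge0$ are as follows.

- For $t\le\alpha$, eqn [14] gives ${\rm Im}\,F=t$ and $0\le{\rm Re}\,F\le m$. Indeed, $P(t)$, $P(t)/Q(t)$ and $Q(t)/(Q(s)+Q(t))$ all decrease with $t$.
- For $\alpha<t<\beta$ we have $P=-i\sqrt{t^2-\alpha^2}$. Eqn [13] gives ${\rm Re}\,F=0$ and ${\rm Im}\,F\ge0$. Eqn [14] gives ${\rm Im}\,F\le t-\sqrt{t^2-\alpha^2}\le\alpha$.
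- For $t\ge\beta$, eqn [13] shows that $F$ is real and $0\le F\le1$, because $|PQ|\le t^2-s^2$.

The maximum principle gives $0\le{\rm Re}\,F\le m$ and $|F|\le2m$ in the upper half-plane. Define

$$U(z)={\rm Im}\int_0^zF(z')\,{\rm d}z'\quad(y\ge0),\qquad U(\bar z)=U(z).\tag{15}$$

For $y>0$ we have $\partial_tU={\rm Im}\,F$ and $\partial_yU={\rm Re}\,F$. The Laplacian of $U$ is therefore the positive measure $2\,{\rm Re}\,F(t)\,{\rm d}t$ on the real axis. Thus $U$ is subharmonic, and it is harmonic outside

$$\Sigma=\{t\in\mathbb R:\ |t|\le\alpha\ \text{ or }\ |t|\ge\beta\}.$$

To compute $U(\beta)$, consider $Y=PQ\,(zF'-F)$. By eqn [14] it extends to an even analytic function in $|z|<\beta$, since $P$ occurs only through $P^2$. By eqn [13] it likewise extends to $|z|>\alpha$. So $Y$ is entire and even, with $Y\sim z^2$ at infinity and $Y(0)=-\alpha\beta m$. Hence $Y=z^2-\alpha\beta m$.

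Now $Y/PQ$ is the derivative of $zF-2\int_0^zF$, and $F(\beta)=0$. Integrating from $0$ to $\beta$ and taking imaginary parts, we find

$$-2U(\beta)=\int_\alpha^\beta\frac{(t^2-\alpha\beta m)\,{\rm d}t}{\sqrt{(t^2-\alpha^2)(\beta^2-t^2)}}=\beta\mathsf E'-\alpha m\mathsf K'=-2J(m).$$

Writing $J=J(m)$, we obtain from the boundary values of $F$

$$U(t)=\tfrac12t^2\quad(|t|\le\alpha),\qquad U(t)=J\quad(|t|\ge\beta),\tag{16}$$

$$0\le U(t+iy)\le\min(\tfrac12t^2,J)+m|y|,\qquad|\nabla U|\le2m.\tag{17}$$

The function $U-|y|$ is bounded, because $F-1=O(|z|^{-2})$. The maximum principle in each half-plane then gives

$$U(t+iy)\le J+|y|.\tag{18}$$

Finally, $F-iz$ extends to an even analytic function in $|z|<\alpha$, bounded by $3m$. Schwarz's lemma gives $|F-iz-m|\le4m|z|^2/\alpha^2$. Integrating $\partial_yU$ from the real axis, we get

$$U(t+iy)\ge\tfrac12(t^2-y^2)+m|y|\left(1-\frac{4|z|^2}{\alpha^2}\right),\qquad|z|<\alpha.\tag{19}$$

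### B. Upper bound on the rate

We prove Theorem 1, first with a prefactor and then without it.

The unitary Fourier transform

$$({\cal F}_\sigma\psi)(t)=(4\pi\sigma^2)^{-1/2}\int e^{ita/2\sigma^2}\psi(a)\,{\rm d}a\tag{20}$$

maps $G_\sigma^{1/2}(a-\lambda)$ to $e^{it\lambda/2\sigma^2}G_\sigma^{1/2}(t)$. We apply it to all variables of $\Psi$ and write the conjugate variables as $t+\xi_j$, with $\sum_j\xi_j=0$. Their Gaussian measure factorizes into $G_\Delta(t)\,{\rm d}t$ and a Gaussian probability measure $\gamma(\xi)\,{\rm d}\xi$.

Let $\psi(\bar a)$ be $n^{1/4}$ times the partial transform of $\Psi$ in the directions orthogonal to $(1,\dots,1)$. We regard it as a vector in the Hilbert space of square-integrable, Hilbert–Schmidt valued functions of $\xi$. Then $\|\psi(\bar a)\|^2/r$ is the density of $\bar a$, and ${\cal F}_\Delta\psi=G_\Delta^{1/2}\Phi$, where

$$\Phi(z)=\gamma^{1/2}(\xi)\,\hat\Pi^{1/2}\,e^{i(z+\xi_n)\hat A_n/2\sigma^2}\cdots e^{i(z+\xi_1)\hat A_1/2\sigma^2}\,\hat\rho^{1/2}.\tag{21}$$

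The vector function $\Phi$ is entire and $\|\Phi(t+iy)\|^2\le e^{|y|/\Delta^2}$. Since $\psi$ has Gaussian decay, the Fourier identity extends to complex arguments. Plancherel's theorem gives

$$r\,{\rm E}[e^{-y\bar a/\Delta^2}]=e^{y^2/2\Delta^2}\int\|\Phi(t+iy)\|^2G_\Delta(t)\,{\rm d}t.\tag{22}$$

Put $B=1+{\rm Var}(\bar a)/\Delta^2$. The Cauchy–Schwarz inequality with the weight $\Delta^2+(\bar a-{\rm E}[\bar a])^2$ yields $\left(\int\|\psi\|\,{\rm d}\bar a\right)^2\le\pi\Delta Br$. By eqn [20], $\|\Phi(t)\|^2\le Br\,e^{t^2/2\Delta^2}$ for real $t$. Consider the subharmonic function

$$u(z)=\Delta^2\ln\frac{\|\Phi(z)\|^2}{Br}.$$

The last estimate and the hypothesis on $r$ give

$$u(t)\le\tfrac12t^2,\qquad u(t+iy)\le J+|y|.$$

The difference $u-U$ is subharmonic and bounded above on $\mathbb C\setminus\Sigma$, and it is nonpositive on $\Sigma$ by eqn [16]. The maximum principle for functions bounded above allows one exceptional point on a nonpolar boundary, here $\infty$ (Ransford, 1995, Theorem 3.6.9). Therefore $u\le U$ everywhere.

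We insert this bound and eqn [17] into eqn [22], with $\theta=-y/\Delta^2$. Splitting the integral at $|t|=\sqrt{2J}$ gives

$${\rm E}[e^{\theta\bar a}]\le B\left(1+\frac{2\sqrt J}{\Delta}\right)\exp\left(m|\theta|+\tfrac12\Delta^2\theta^2\right).\tag{23}$$

To remove the prefactor, repeat the whole experiment on $N$ independent systems and postselect with $\hat\Pi^{\otimes N}$. This is again an experiment of the form [5], with $Nn$ measurements. Its rate is $r^N$, and $\Delta^2$ becomes $\Delta^2/N$. The hypothesis of the theorem thus holds with the same $m$, and $B$ is unchanged. Eqn [23] at the argument $N\theta$ reads

$$\left({\rm E}[e^{\theta\bar a}]\right)^N\le B\left(1+\frac{2\sqrt{NJ}}{\Delta}\right)\exp\left[N\left(m|\theta|+\tfrac12\Delta^2\theta^2\right)\right].$$

Taking $N$th roots and letting $N\to\infty$ proves eqn [8].

The limit $\theta\to0$ of eqn [8] gives $|{\rm E}[\bar a]|\le m$. If eqn [9] failed, the hypothesis would hold for some $m<\mu$, a contradiction. Theorem 1 is proved.

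### C. The Gaussian law at the optimal rate

To prove Theorem 2 we need a superposition of the waves $e^{i\lambda z/2\sigma^2}$, $|\lambda|\le1$, that imitates

$$e_w(z)=e^{iwz/2\sigma^2}$$

near the origin and has small coefficients. We use the following result (Hörmander, 1990, Theorem 4.4.2). If $\varphi$ is subharmonic on $\mathbb C$, the equation $\partial v/\partial\bar\zeta=\omega$ has a solution with

$$\int|v|^2e^{-\varphi}(1+|\zeta|^2)^{-2}\,{\rm d}^2\zeta\le\int|\omega|^2e^{-\varphi}\,{\rm d}^2\zeta,\tag{24}$$

provided that the right side is finite.

*Parameters.* Fix $w_1>1$ and assume first that $w\ge w_1$. The positive constants $c,C$ may change from line to line and depend only on $\varepsilon$ and $w_1$. Quantities called comparable have ratios between two such constants.

By eqn [7] and continuity there is $\eta\in(0,1]$ such that $J((1+\eta)w)\le(1+\varepsilon/2)J(w)$ for all $w\ge w_1$. We take $U,\alpha,\beta$ belonging to $m=(1+\eta)w$. Then $\alpha$ is comparable to $w$, $\beta$ is comparable to $w^2$, and $\nu=\alpha/\sigma$ is comparable to $R$. We may thus assume that $\nu$ is large. Eqn [7] also gives

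$$J(w)/\sigma^2\ge c\,\nu^2\ln(2w).\tag{25}$$

Put $\delta=\eta/10$. Since $m-w\ge\eta m/2$ and $\alpha\le m$, eqn [19] implies

$$U(z)\ge w|y|+\tfrac12|z|^2,\qquad|z|\le\delta\alpha.\tag{26}$$

*An entire function.* Let $\zeta=z/\alpha$. Fix a smooth function $0\le\chi(\zeta)\le1$ that equals $1$ for $|\zeta|\le\delta/2$ and $0$ for $|\zeta|\ge\delta$. Put

$$S(z)=\left(\frac{\sin(z/\beta)}{z/\beta}\right)^5,\qquad\tau=\frac1{\sigma^2}-\frac{10}\beta,\qquad\omega=\frac{e_w}{\zeta^2S}\,\frac{\partial\chi}{\partial\bar\zeta}.$$

Here $\tau>0$, because $\beta/\sigma^2$ is comparable to $\nu^2$. On the support of $\omega$ we have $|S|\ge1/2$ and $U/\beta\le2m\alpha/\beta\le C$. Eqn [26] therefore gives

$$|\omega|^2e^{-\tau U}\le Ce^{-\delta^2\nu^2/8}.$$

Let $v$ be the solution in eqn [24] for $\varphi=\tau U(\alpha\zeta)$. It is smooth because $\omega$ is. On a disc $D$ of radius $\varrho$ about $\zeta$, subtract from $v$ the Cauchy transform of $\omega|_D$ and apply the mean value inequality. This gives

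$$|v(\zeta)|^2\le C\varrho^{-2}\int_D|v|^2+C\varrho^2\sup_D|\omega|^2.$$

For $\varrho=\nu^{-2}$ the weight $\tau U$ varies by at most $C$ on $D$, by eqn [17]. Consequently

$$|v|^2\le e^{-c\nu^2}(1+|\zeta|^2)^2e^{\tau U}.\tag{27}$$

The function

$$h=\chi e_w-\zeta^2Sv\tag{28}$$

is entire, and $h=e_w+O(z^2)$ at the origin.

*The states.* We have $|S|^2\le Ce^{10|y|/\beta}(1+|z|/\beta)^{-10}$ and $\beta/\alpha\le Cw$. Together with eqns [18], [26] and [27], these bounds give

$$|h(z)|^2\le Cw^8(1+|z|/\beta)^{-2}\,e^{(J(m)+|y|)/\sigma^2}.$$

By the Paley–Wiener and Plancherel theorems,

$$h(z)=\int_{-1}^1b(\lambda)e^{i\lambda z/2\sigma^2}{\rm d}\lambda,\qquad\|b\|_2^2=\frac1{4\pi\sigma^2}\int|h(t)|^2{\rm d}t\le Cw^8\nu^2e^{J(m)/\sigma^2}.\tag{29}$$

Let $\hat A$ be multiplication by $\lambda$ on $L^2[-1,1]$. Let $|i\rangle$ be the constant $1/\sqrt2$, and let $|f\rangle=\bar b/\|b\|_2$. Then

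$$A_{\rm w}=-2i\sigma^2h'(0)/h(0)=w.$$

The amplitude of an accepted outcome is $\phi(a)/(\sqrt2\,\|b\|_2)$, where $\phi(a)=\int b(\lambda)G_\sigma^{1/2}(a-\lambda)\,{\rm d}\lambda$.

*Accuracy and rate.* On the real axis $|S|\le1$ and $\tau U\le U/\sigma^2$. Eqns [20], [27] and [28] give

$$\begin{aligned}\|\phi-G_\sigma^{1/2}(\cdot-w)\|_2^2&=\int|h-e_w|^2G_\sigma\,{\rm d}t\\&\le2\int_{|t|>\delta\alpha/2}G_\sigma\,{\rm d}t+e^{-c\nu^2}\int\left(1+\frac{t^2}{\alpha^2}\right)^4e^{(U(t)-t^2/2)/\sigma^2}\frac{{\rm d}t}\sigma.\end{aligned}$$

By eqn [17], $U(t)\le t^2/2$ everywhere, and $U(t)\le2m|t|\le t^2/4$ for $|t|\ge8m$. The last integral is thus at most $C\nu$, and the whole expression is at most $e^{-c\nu^2}$. Since $p=|\phi|^2/\|\phi\|_2^2$, the first part of eqn [11] follows.

The rate is

$$r=\frac{\|\phi\|_2^2}{2\|b\|_2^2}\ge c\,w^{-8}\nu^{-2}\,e^{-(1+\varepsilon/2)J(w)/\sigma^2}.$$

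For large $\nu$, eqn [25] absorbs the prefactor and gives eqn [10].

By convexity $J(2w)\ge2J(w)$, so Theorem 1 applies with $2w$ in place of $m$. At $\theta=\pm1/w$ it gives ${\rm E}[a^2]\le Cw^2$. The Cauchy–Schwarz inequality now bounds $|{\rm E}[a]-w|$ by $Cw$ times the square root of the $L^1$ error. Since $w\le C\nu\sigma$, the second part of eqn [11] follows.

*Weak values near the spectrum.* By eqn [7] we may choose $w_1$ so close to $1$ that $J(w)/(w-1)^2$ varies by a factor of at most $1+\varepsilon/3$ on $(1,w_1]$. For $w<w_1$ put $\ell=(w-1)/(w_1-1)$. Take the above construction for $w_1$, $\sigma/\ell$ and $\varepsilon/3$, and replace $\hat A$ by $1+\ell(\hat A-1)$, measured with error $\sigma$.

The spectrum stays in $[-1,1]$ and the weak value becomes $w$. The ratio $R$, the rate and eqn [11] are unaffected. Finally,

$$(1+\varepsilon/3)\,\ell^2J(w_1)\le(1+\varepsilon/3)^2J(w)\le(1+\varepsilon)J(w).$$

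Theorem 2 is proved.

### D. The cost of the weak value anomaly

For $\mu>1$, let $r_*(\mu,\sigma)$ be the supremum of the rates of all single measurements with spectrum in $[-1,1]$ and ${\rm E}[a]\ge\mu$. Its behaviour is governed by $R=(\mu-1)/\sigma$. Uniformly in $\mu$ and $\sigma$,

$$r_*\sim\mu^{-2}\quad(R\to0),\qquad\ln r_*\sim-J(\mu)/\sigma^2\quad(R\to\infty).\tag{30}$$

The second relation follows from eqn [9] and from Theorem 2 with $w=\mu+\sigma$. Indeed $(w-1)/(\mu-1)\to1$, so $J(w)/J(\mu)\to1$ by eqn [7] and continuity.

The first relation is essentially the known trade-off of linear response (Pang, Dressel and Brun, 2014). We verify it at finite $\sigma$. Under ${\cal F}_\sigma$, multiplication by $a$ becomes $-2i\sigma^2\partial_t$. Since $2\sigma^2\|\Phi'(t)\|\le1$ for real $t$,

$$r\,{\rm E}[a]=\int{\rm Re}\,\langle\Phi,-2i\sigma^2\Phi'\rangle\,G_\sigma\,{\rm d}t\le\int\|\Phi\|\,G_\sigma\,{\rm d}t\le\sqrt r.$$

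Hence $r_*\le\mu^{-2}$ always.

For the converse take two eigenvalues $1$ and $1-2\ell$, where $\ell=\min(1,\sigma\sqrt R)$. Choose states whose transition amplitudes through the two eigenvectors are $(1+s)/2$ and $-(1-s)/2$, with $0<s<1$. Gaussian integration gives

$$r=s^2+q(1-s^2),\qquad{\rm E}[a]=1-\ell+\frac{\ell s}r,\qquad q=\tfrac12\left(1-e^{-\ell^2/2\sigma^2}\right).$$

Put $\mu'=1+(\mu-1)/\ell$ and $s=(1-\varepsilon)/\mu'$. As $R\to0$ we have $\mu'/\mu\to1$ and $q\mu'^2\le(\sqrt R+R)^2/4\to0$. Thus $r\sim(1-\varepsilon)^2/\mu^2$, and eventually ${\rm E}[a]\ge\mu$. This completes the proof of eqn [30].

A simple form of the bound needs only one edge of the spectrum. Suppose that $\hat A\le a_+$, that $\hat A$ has finite spread in $\hat\rho$, and that ${\rm E}[a]=a_++d$ with $d>0$. Then

$$r\le\exp\left(-\frac{\pi^2d^2}{8\sigma^2}\right).\tag{31}$$

If $\hat A$ is bounded, its spectrum lies in $[a_+-2\ell,a_+]$ for all large $\ell$. Rescaling eqn [9] gives $r\le\exp[-\ell^2J(1+d/\ell)/\sigma^2]$, and the limit $\ell\to\infty$ is eqn [31]. Otherwise we first replace $\hat A$ by $\max(\hat A,-\ell)$. Finite spread makes the amplitudes [5] converge in $L^2((1+a^2)\,{\rm d}a)$, so the rate and the mean converge too.

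Eqn [30] with $\mu\to1$ shows that $\pi^2/8$ cannot be increased. Eqns [30] and [31] also imply $J(\mu)\ge\pi^2(\mu-1)^2/8$ for every $\mu$, which is the comparison announced in Section II. With the sign reversed, eqn [31] limits the rate of the negative kinetic energy readings of Aharonov et al. (1993).

Diósi's example obtains the result $2\pm0.33$ from $3600$ trials with $\sigma=10$. Suppose that we want the mean $2$ from a meter whose single reading has this precision, $\sigma=1/3$. The elementary eqn [4] would allow a rate of about one percent. Eqn [31] gives $r\le e^{-9\pi^2/8}$. More than $60\,000$ trials are needed on average for one accepted outcome, whatever the system and the states.

### E. Time-continuous measurement

A continuous measurement of duration $T$ is the limit of $n\to\infty$ equally spaced measurements at fixed $g^2=\sigma^2T/n$ (Diósi, 2005). Then $\bar a$ is the time average of the record, and $\Delta^2=g^2/T$ for every $n$.

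Let the system and its environment evolve under any Hamiltonian that does not depend on the record. In the Heisenberg picture the experiment has the form [5]. A postselected mean $\mu>1$ of the time average therefore requires

$$r\le\exp\left[-\frac{J(\mu)}{g^2}\,T\right].\tag{32}$$

The bound does not depend on $n$, so it holds in every continuum limit in which the rate and the mean converge.

If all $\hat A_j$ equal $\hat A$, the product of Gaussians in eqn [5] is $G_\Delta^{1/2}(\bar a-\hat A)$ times a scalar function of the differences $a_j-\bar a$. The rate and the law of $\bar a$ are then those of one measurement with error $g/\sqrt T$. By eqn [30], the exponent in eqn [32] is attained as $T\to\infty$. Thus $J(\mu)/g^2$ is exactly the slowest decay constant of the rate that sustains the anomalous average $\mu$, and no Hamiltonian can lower it.

## IV. Related contexts

The function $h$ of eqn [28] is a superoscillation. The usual construction uses the mean of $k$ spins, each with weak value $w$ (Aharonov et al., 1990; Berry and Shukla, 2012). It leaves the pointer undistorted for $k\sigma^2\gg w^2-1$, where its rate is about $w^{-2k}$. At fixed $w$, its exponent then exceeds $J(w)/\sigma^2$ by a large factor proportional to $k\sigma^2$. The exponential cost of superoscillations was studied by Ferreira and Kempf (2006), and their yield on an interval was optimized numerically by Katzav and Schwartz (2013).

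Comparison with an extremal subharmonic function is the standard method of weighted potential theory (Saff and Totik, 1997). Its closest earlier use known to us is by Batenkov, Demanet and Mhaskar (2019), who extrapolate entire functions seen through a rapidly decaying window in the limit of small noise. Here the Gaussian window and the unitarity bound act together, which produces the two gaps in $\Sigma$ and the elliptic integrals. The cutoff construction with Hörmander's estimate and the removal of prefactors by tensor powers are also standard devices.

Eqn [30] does not determine the subleading terms of $\ln r_*$, nor the exact optimum when $\mu-1$ is comparable to $\sigma$. The upper bounds [9] and [31] remain valid in that range.
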